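\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\imm}[1]{\FF\overset{#1}{\hookrightarrow}\GG}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Default times, optional stopping and the changes of measure which preserve immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60G44, 60G40, 91G40}
\keywords{Default times, progressive enlargement, immersion, change of measure,
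optional stopping, sufficiency.}

\begin{abstract}
In this paper we give a short proof of the theorem of Coculescu, Jeanblanc and
Nikeghbali which describes the equivalent changes of measure that preserve the
$(H)$ hypothesis in a default model. The argument applies the optional stopping
theorem at the default time, once under each of two measures, and uses no
stochastic calculus. It also shows that the avoidance and square integrability
assumptions of the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we return to the description of the equivalent probability measures
under which a default model keeps the immersion property. Such a model consists of a
reference filtration $\FF$, a random time $\tau$, and the progressive enlargement
$\GG$ of $\FF$ with $\tau$. Immersion, or the $(H)$ hypothesis, asks that
$\FF$-martingales remain martingales in $\GG$. When it holds under a risk-neutral
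measure, observing the default creates no arbitrage in the reference assets. It can
be lost under an equivalent change of measure (see \cite{Kusuoka}), so one wants to
know which densities keep it.

Suppose that immersion holds under $\P$. Jeulin and Yor \cite{JY} showed that
$\F_\infty$-measurable densities preserve it. The main theorem of Coculescu, Jeanblanc
and Nikeghbali \cite[Theorem 6.2]{CJN} goes further, for a time $\tau$ which avoids the
$\FF$ stopping times. It says that immersion holds under $\Q\sim\P$ whenever
\begin{equation}\label{fact}
\frac{\dd\Q}{\dd\P}=FH\quad\text{on }\G_\infty,
\end{equation}
where $F$ is $\F_\infty$-measurable, $H$ is $\F_\tau$-measurable and
$\E[H|\F_\infty]=1$. It also gives the converse, provided that the densities
$e_\infty$ and $E_\infty$ of $\Q$ on $\F_\infty$ and on $\G_\infty$ satisfy
\begin{equation}\label{L2}
\E\left[e_\infty^2/E_\infty\right]<\infty .
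\end{equation}
The proof rests on Girsanov's theorem and on a series of representation results for
$\GG$-martingales, which extend the one of Kusuoka \cite{Kusuoka} and occupy Section 5
of \cite{CJN}. El Karoui, Jeanblanc and Jiao \cite[Corollary 5.13]{EJJ} obtain a similar
factorization, also through a description of the $\GG$-martingales, when the
conditional laws of $\tau$ have densities. (Statements and their numbers are quoted
from the arXiv versions.)

Our aim is to prove the theorem without describing the $\GG$-martingales. The idea
is the following. If immersion holds under two equivalent measures which agree on
$\F_\infty$, then optional stopping shows that they have the same conditional
expectations given $\F_\tau$. In the language of statistics, $\F_\tau$ is sufficient for
this pair of measures, and so their likelihood ratio is $\F_\tau$-measurable. Written
out, this is the single line \eqref{key} below. It needs neither avoidance nor
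\eqref{L2}.

The ingredients have earlier sources. The step from sufficiency to the measurability
of a density is the factorization argument of Halmos and Savage \cite{HS}. The device
of first matching two measures on $\F_\infty$ is used in \cite{CJN}. Optional stopping
at a random time, relative to $\F_\tau$, was studied by Knight and Maisonneuve
\cite{KM}. The closest computation we know is that of Jeanblanc and Song
\cite[Section 6.1]{JS}, who use immersion and the same test variables $Xf(\tau)$,
under a single measure, to compare $\G_\tau$ with $\G_{\tau-}$; see also Song
\cite{Song} for the equality $\G_\tau=\F_\tau$. What we add is the comparison of two
measures by this method, which we have not found in the literature.

Section 2 fixes the notation and proves the classical criterion for immersion that we
need. Section 3 contains the theorem and its proof. In Section 4 we see what
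avoidance adds to the conclusion, and we read off the Az\'ema supermartingale under
the new measure.

\section{Basic facts about random times and immersion}

Let $(\Omega,\G,\FF=(\F_t)_{t\geq0},\P)$ satisfy the usual assumptions, let
$\F_\infty=\bigvee_t\F_t$, and let $\tau$ be a random variable with values in
$[0,\infty]$. The enlarged filtration $\GG$ is given by
\[
\G_t=\bigcap_{s>t}\big(\F_s\vee\sigma(\tau\wedge s)\big),
\qquad\text{so that}\qquad
\G_\infty:=\bigvee_t\G_t=\F_\infty\vee\sigma(\tau).
\]
Three $\sigma$-fields are attached to $\tau$:
\begin{itemize}
\item $\G_\tau$, the usual $\sigma$-field of the $\GG$ stopping time $\tau$. If $Y$ is
$\G_\tau$-measurable, then $Y\I_{\{\tau\leq t\}}$ is $\G_t$-measurable.
\item $\F_\tau$, whose measurable variables are the $h_\tau$ with $h$ an
$\FF$-optional process and $h_\infty$ any $\F_\infty$-measurable variable.
\item $\F_{\tau-}$, defined in the same way with $\FF$-predictable processes.
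\end{itemize}
The time $\tau$ is measurable for each of them. Since $\FF$-optional processes are
$\GG$-optional, we have $\F_{\tau-}\subset\F_\tau\subset\G_\tau$.

\medskip
\noindent\textbf{Notations.} For a probability measure $\R\sim\P$, we write $\imm{\R}$
when every $(\FF,\R)$-martingale is a $(\GG,\R)$-martingale. Expectation under $\R$ is
$\E^\R$, and $\E=\E^\P$. Martingales are taken c\`adl\`ag.
\medskip

We use Doob's optional stopping theorem in the following form (see
\cite[Chapter VI]{DMB}): if $M$ is a bounded $(\GG,\R)$-martingale with limit
$M_\infty$, then $\E^\R[M_\infty|\G_\tau]=M_\tau$. We also use a classical criterion,
whose proof is included to keep the paper self-contained.

\begin{lem}[Br\'emaud--Yor \cite{BY}, Dellacherie--Meyer \cite{DM}]\label{crit}
For $\R\sim\P$, the following are equivalent:
\begin{enumerate}
\item $\imm{\R}$;
\item $\E^\R[Y|\F_\infty]$ is $\F_t$-measurable for every $t$ and every
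$\G_t$-measurable $Y\geq0$;
\item $\R(\tau\leq t|\F_\infty)$ is $\F_t$-measurable for every $t$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$. By monotone convergence we may take $Y$ bounded. If $X$ is bounded
and $\F_\infty$-measurable, then $\E^\R[X|\F_t]$ is a bounded $\GG$-martingale with
limit $X$. Hence
\[
\E^\R[XY]=\E^\R\big[\E^\R[X|\F_t]\,Y\big]=\E^\R\big[X\,\E^\R[Y|\F_t]\big],
\]
that is, $\E^\R[Y|\F_\infty]=\E^\R[Y|\F_t]$.

$(2)\Rightarrow(3)$. Take $Y=\I_{\{\tau\leq t\}}$.

$(3)\Rightarrow(1)$. Let $M$ be an $(\FF,\R)$-martingale and let $r<s<t$. For
$C\in\F_s$ and $u\leq s$,
\[
\E^\R\big[(M_t-M_s)\I_C\I_{\{\tau\leq u\}}\big]
=\E^\R\big[(M_t-M_s)\I_C\,\R(\tau\leq u|\F_\infty)\big]=0 .
\]
The sets $C$ and $C\cap\{\tau\leq u\}$ form a $\pi$-system, and the $\sigma$-field it
generates contains $\G_r$. Thus $\E^\R[M_t-M_s|\G_r]=0$. Now let $s\downarrow r$, so that
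$M_s\to M_r$ in $L^1(\R)$.
\end{proof}

\section{Immersion and equivalent changes of measure: the characterization}

The next statement contains Theorem 6.2 of \cite{CJN}.

\begin{thm}\label{main}
Let $\tau$ be any random time such that $\imm{\P}$, and let $\Q\sim\P$.
\begin{enumerate}[(i)]
\item Suppose that $\dd\Q/\dd\P=FH$ on $\G_\infty$, where $F>0$ is
$\F_\infty$-measurable, $H>0$ is $\F_\tau$-measurable (or just $\G_\tau$-measurable),
and $\E[H|\F_\infty]=1$. Then $\imm{\Q}$.
\item Conversely, if $\imm{\Q}$, then $\dd\Q/\dd\P$ has such a factorization on
$\G_\infty$, with $H$ measurable for $\F_\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Since $\E[FH|\F_\infty]=F$, Bayes' formula gives
\begin{equation}\label{bayes}
\Q(\tau\leq t|\F_\infty)=\E\big[H\I_{\{\tau\leq t\}}\big|\F_\infty\big].
\end{equation}
The variable $H\I_{\{\tau\leq t\}}$ is $\G_t$-measurable, so the right-hand side is
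$\F_t$-measurable by Lemma \ref{crit}\,(2) under $\P$. Lemma \ref{crit}\,(3) under
$\Q$ then gives $\imm{\Q}$.

(ii) Define
\[
F=\frac{\dd\Q}{\dd\P}\Big|_{\F_\infty},\qquad
\dd\R=F\,\dd\P,\qquad
H=\frac{\dd\Q}{\dd\R}\Big|_{\F_\tau}.
\]
Both densities are positive, $\R=\Q$ on $\F_\infty$, and $\imm{\R}$ by (i) with second
factor $1$.

Let $X$ be bounded and $\F_\infty$-measurable, and set
$M_t=\E^\Q[X|\F_t]=\E^\R[X|\F_t]$, $M_\infty=X$. By immersion, $M$ is a bounded
$\GG$-martingale under both $\Q$ and $\R$. Hence, for every bounded Borel function $f$
on $[0,\infty]$,
\begin{equation}\label{key}
\E^\Q[Xf(\tau)]=\E^\Q[M_\tau f(\tau)]=\E^\R[HM_\tau f(\tau)]=\E^\R[HXf(\tau)].
\end{equation}
The first equality is optional stopping under $\Q$. The second is the definition of
$H$, because $M_\tau f(\tau)$ is $\F_\tau$-measurable. The third is optional stopping
under $\R$, because $Hf(\tau)$ is $\G_\tau$-measurable and $\R$-integrable.

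As $\G_\infty=\F_\infty\vee\sigma(\tau)$, the monotone class theorem turns \eqref{key}
into $\dd\Q=H\,\dd\R=FH\,\dd\P$ on $\G_\infty$. Finally, $\E[FH|\F_\infty]=F$ by the
definition of $F$, and therefore $\E[H|\F_\infty]=1$.
\end{proof}

\begin{rem}
In any such factorization $F$ is the density of $\Q$ on $\F_\infty$, so the pair $(F,H)$
is unique. Moreover $\E[F]=\E[H]=\E[FH]=1$, so the integrability requirements stated
in \cite{CJN} hold automatically.
\end{rem}

Condition \eqref{L2} already fails for a very simple change of measure.

\begin{ex}
Under $\P$, let $\tau$ be independent of $\F_\infty$ and exponential with parameter $1$.
Then $\imm{\P}$ and $\tau$ avoids the $\FF$ stopping times. Doubling the default
intensity amounts to taking $F=1$ and $H=2e^{-\tau}$, which preserves immersion.
However, $\E[e_\infty^2/E_\infty]=\frac12\E[e^{\tau}]=\infty$.
\end{ex}

\section{Immersion and equivalent changes of measure: complements}

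Throughout this section we assume that $\imm{\P}$, $\Q\sim\P$ and $\imm{\Q}$, and we let
$F$ and $H=h_\tau$ be as in Theorem \ref{main}, with $h\geq0$ an $\FF$-optional process.
The argument of \cite{CJN} works with predictable processes. We first check that,
under the avoidance assumption made there, our proof gives this form as well.

\begin{cor}\label{pred}
If $\P(\tau=T<\infty)=0$ for every $\FF$ stopping time $T$, then $H$ is
$\F_{\tau-}$-measurable; that is, $h$ can be chosen $\FF$-predictable.
\end{cor}

\begin{proof}
The proof of Theorem \ref{main}\,(ii) uses only two properties of $\F_\tau$: it is
contained in $\G_\tau$, and it makes $\tau$ and the variables $M_\tau$ measurable. The
jumps of $M$ occur at countably many $\FF$ stopping times, so $M_\tau=M_{\tau-}$ almost
surely (with $M_{0-}=M_0$ and $M_{\infty-}=M_\infty$). Since $M_-$ is predictable,
$\F_{\tau-}$ has the same two properties, and the proof applies to it unchanged.
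\end{proof}

Without avoidance, optional processes are needed.

\begin{ex}
Let $\varepsilon$ be a symmetric random sign. Up to null sets, let $\F_t$ be trivial for
$t<1$ and equal to $\sigma(\varepsilon)$ for $t\geq1$. Let $\tau$ be independent of
$\varepsilon$ and uniform on $\{1,2\}$. Take $F=1$, $H=1+\varepsilon/2$ on $\{\tau=1\}$
and $H=1-\varepsilon/2$ on $\{\tau=2\}$. Then $H$ is $\F_\tau$-measurable and
$\E[H|\F_\infty]=1$, so immersion is preserved. A predictable process is deterministic
at time $1$, so $H$ is not $\F_{\tau-}$-measurable.
\end{ex}

We end with the Az\'ema supermartingale under $\Q$. Let $A$ be the c\`adl\`ag version of
$\P(\tau\leq t|\F_t)$, with $A_{0-}=0$. By Lemma \ref{crit},
$A_t=\P(\tau\leq t|\F_\infty)$, so $A$ is increasing.

\begin{cor}
For every $t\geq0$,
\[
Z^\Q_t:=\Q(\tau>t|\F_t)=1-\int_{[0,t]}h_s\,\dd A_s .
\]
\end{cor}

\begin{proof}
The identity $\E[k_\tau\I_{\{\tau\leq t\}}|\F_\infty]=\int_{[0,t]}k_s\,\dd A_s$ holds for
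$k=\I_C\I_{[0,u]}$ with $C\in\F_\infty$. By the monotone class theorem it holds for every
nonnegative $\mathcal{B}(\mathbb{R}_+)\otimes\F_\infty$-measurable $k$. Take $k=h$ and
use \eqref{bayes}, whose left-hand side equals $\Q(\tau\leq t|\F_t)$ by Lemma
\ref{crit}.
\end{proof}

Thus $F$ determines the law of the reference market under $\Q$, while $h$ determines the
conditional law of the default time given that market.

\end{document}
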